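\documentclass{article}

\usepackage{amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt
\parskip1ex

\title{\bf Iterated localization and decompositions of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moduli spaces of simple representations of an arbitrary quiver are decomposed into finitely many varieties of irreducible representations of free groups. This refines Reineke's formula for the Euler characteristic of their projectivizations. For indivisible dimension vectors, all pieces are algebraic tori. For dimension vectors divisible by the square of a prime, no decomposition into tori exists, which answers a question of Mozgovoy and Reineke in the negative.
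\end{abstract}

\section{Introduction}

A decomposition of a moduli space into pieces of known shape explains its numerical invariants, and often comes with normal forms for the objects being classified. For a smooth projective variety with a torus action, such pieces are supplied by the attracting sets of the fixed point components \cite{BB}. Fixed points and attracting sets in quiver moduli are studied in \cite{W,KW,BF}, and cell decompositions of certain framed moduli are constructed in \cite{ER}.

The moduli spaces $M_d^{simp}(Q)$ of simple representations do not fit this pattern, since a limit of simple representations is rarely simple. Reineke \cite{R} nevertheless showed by localization that the Euler characteristic of their projectivization is the number of classes of primitive cycles of dimension vector $d$. This determines the linear Taylor coefficient at $q=1$ of the counting polynomial of \cite{RCRP}. Mozgovoy and Reineke found a formula for the generating series of these polynomials. They also asked, for multiple loop quivers, whether the moduli space has a finite stratification by algebraic tori \cite[Remark 6.5]{MR}. The closest geometric result that we know of is Schofield's theorem \cite{S} that a quiver moduli space is birational to a moduli space of tuples of matrices of size ${\rm gcd}(d)$. It concerns only a dense open subset.

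Our first main result, Theorem \ref{main}, decomposes the whole moduli space, for every quiver and every dimension vector. Each stratum is the variety of irreducible $n$-dimensional representations of a free group, for some $n$ dividing $d$, and carries a normal form. The strata belonging to the free group of rank one correspond to the primitive cycles, and the others contribute zero to the Euler characteristic, so that Reineke's formula follows. If $d$ is indivisible, all strata are tori.

The second main result, Theorem \ref{notorus}, shows that tori do not suffice in general: if $d$ is divisible by the square of a prime, the moduli space contains no open torus. The question of \cite{MR} thus has a negative answer, already for pairs of $4\times4$ matrices. When ${\rm gcd}(d)>1$ is squarefree, we do not decide whether a different decomposition into tori exists. We show that it would force all division algebras of degree ${\rm gcd}(d)$ over fields containing ${\bf C}$ to be cyclic.

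The results are stated in section \ref{moduli}. To prove the first one, we lower the weight of one arrow in a ${\bf C}^*$-action until a given representation has a non-zero semisimple limit. As in \cite{R}, the limit comes from a covering quiver (section \ref{fixed}). The set of points attracted to a stratum of limits is then transferred to a new quiver (section \ref{attracting}). This uses a version in families of the local quivers of Le Bruyn and Procesi \cite{LBP}, introduced in section \ref{charts}. The new quiver has its own torus, so the procedure can be repeated, and section \ref{induction} shows that it terminates. The second result is proved in section \ref{brauer} with the help of Brauer groups.

\section{Quiver moduli and cells}\label{moduli}

Let $Q$ be a quiver with vertex set $Q_0$ and arrow set $Q_1$. The main results concern finite quivers. In the proofs we also allow infinite quivers in which each vertex meets only finitely many arrows. All representations and modules are complex and of finite total dimension, and all varieties are reduced. The support $\supp(d)$ of a dimension vector is the full subquiver on the vertices with $d_i\neq0$. We write $S_i$ for the one-dimensional representation at $i$ on which all arrows vanish, and call these simple representations trivial.

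For representations $X,Y$, the spaces $\Hom(X,Y)=\Ext^0(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and the cokernel of
\begin{equation}\label{complex}
\bigoplus_i\Hom(X_i,Y_i)\rightarrow\bigoplus_{\alpha:i\rightarrow j}\Hom(X_i,Y_j),\quad (f_i)\mapsto(Y_\alpha f_i-f_jX_\alpha).
\end{equation}
Higher extension groups vanish.

A cycle $\omega$ is a non-empty closed oriented path, and $|\omega|\in{\bf N}Q_1$ records how often it uses each arrow. Let $R_d(Q)$ be the space of representations of dimension vector $d$, with its base change group $G_d$. The points of the affine variety
$$M_d(Q)=R_d(Q)//G_d$$
are the isomorphism classes of semisimple representations. Its coordinate ring is generated by the traces $t_\omega$ along cycles \cite{LBP}. We fix finitely many cycles whose traces generate it, and call them generating cycles. Two consequences will be used repeatedly.

\begin{enumerate}
\item[(A)] If $X$ is semisimple and $X_\alpha\neq0$, then $t_\omega(X)\neq0$ for some cycle $\omega$ through $\alpha$. Otherwise $X$ would be the semisimplification of the representation obtained by replacing $X_\alpha$ by zero.
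\item[(B)] A morphism between products of spaces $M_d(Q)$ is finite if it commutes with the simultaneous rescaling of all arrows and its fibre over $0$ is $\{0\}$. This is the graded Nakayama lemma. It applies, for example, to the direct sum maps.
\end{enumerate}

The simple representations form an open subset $M_d^{simp}(Q)$ of $M_d(Q)$. The torus $T_Q=({\bf C}^*)^{Q_1}$ acts by rescaling the arrows, and ${\bf P}M_d^{simp}(Q)$ is the geometric quotient of $M_d^{simp}(Q)\setminus\{0\}$ by the diagonal ${\bf C}^*\subset T_Q$.

A cycle is primitive if it is not a proper power. Its dimension vector counts its visits to each vertex. Let $C_d^{prim}(Q)$ be the set of primitive cycles of dimension vector $d$, up to rotation.

\begin{theorem}{\rm\cite[Theorem 2.6]{R}}\label{reineke}
We have $\chi_c({\bf P}M_d^{simp}(Q))=|C_d^{prim}(Q)|$.
\end{theorem}

For a primitive cycle $\omega=(\alpha_1,\ldots,\alpha_s)$ and $z\in{\bf C}^*$, let $S_\omega(z)$ have the basis $b_0,\ldots,b_{s-1}$, where $\alpha_k$ maps $b_{k-1}$ to $b_k$, all other arrows annihilate $b_{k-1}$, and $b_s=zb_0$. These are the rescalings of the string representations of \cite[Definition 6.1]{R}. They are simple, because the rotations of $\omega$ act as non-zero multiples of the diagonal matrix units. Only the powers of these rotations have non-zero trace. We call
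$$\Sigma_\omega=\{S_\omega(z)\,:\,z\in{\bf C}^*\}$$
a string family.

Let $F_r$ be the free group on $g_1,\ldots,g_r$. Let $\Ch_n(F_r)={\rm GL}_n^r//{\rm GL}_n$ be its character variety, and $\Irr_n(F_r)$ the open subset of irreducible representations. The torus $({\bf C}^*)^r$ acts by rescaling the generators. Note that $\Irr_1(F_r)=({\bf C}^*)^r$, and that $\Irr_n(F_1)$ is empty for $n>1$.

\begin{definition}
Let $r\geq1$, and suppose that an $e_j\times e_i$ matrix $E_\alpha$ over ${\bf Z}\langle g_1,\ldots,g_r\rangle$ is given for each arrow $\alpha:i\rightarrow j$. Evaluation on an $F_r$-module $W$ yields a representation $E(W)$ of $Q$ of dimension vector $(\dim W)e$. We call $E$ a cell of rank $r(E)=r$ and dimension vector $\dim E=e$ if this functor is fully faithful and preserves simplicity.
\end{definition}

A decomposition of a variety is a finite partition into locally closed subvarieties $Z_1,Z_2,\ldots$, called strata, such that each $Z_1\cup\ldots\cup Z_k$ is closed. Decomposing the strata of a decomposition gives a decomposition again.

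\begin{theorem}\label{main}
Every finite quiver $Q$ has a set ${\cal E}$ of cells, finitely many of each dimension vector, with the following properties.
\begin{enumerate}
\item For each $E\in{\cal E}$ and $n\geq1$, the map $W\mapsto E(W)$ is a locally closed embedding of $\Irr_n(F_{r(E)})$. For each $d$, these embeddings yield a decomposition
$$M_d^{simp}(Q)\setminus\{0\}=\bigsqcup_{E\in{\cal E},\ n\dim E=d}\Irr_n(F_{r(E)}).$$
\item Each stratum is stable under $T_Q$, which acts on it through a homomorphism $T_Q\rightarrow({\bf C}^*)^{r(E)}$.
\item The non-empty strata with $r(E)=1$ are exactly the string families $\Sigma_\omega$ for $\omega\in C_d^{prim}(Q)$.
\end{enumerate}
\end{theorem}

Thus every non-trivial simple representation is isomorphic to $E(W)$ for a unique $E\in{\cal E}$ and an irreducible $W$ which is unique up to isomorphism.

\begin{corollary}\label{tori}
The space ${\bf P}M_d^{simp}(Q)$ has a decomposition into $|C_d^{prim}(Q)|$ points and varieties $\Irr_n(F_r)/{\bf C}^*$ with $r\geq2$ and $n$ dividing $d$. The latter have Euler characteristic zero. If $d$ is indivisible, both $M_d^{simp}(Q)$ and ${\bf P}M_d^{simp}(Q)$ have decompositions into algebraic tori.
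\end{corollary}

\begin{theorem}\label{notorus}
Let $n={\rm gcd}(d_i:i\in Q_0)$, and suppose that a non-empty open subset of $M_d^{simp}(Q)$ is isomorphic to a torus. Then $n$ is squarefree, and every central simple algebra of degree $n$ over a field containing ${\bf C}$ is cyclic.

In particular, if $n$ is not squarefree and $M_d^{simp}(Q)\neq\emptyset$, this space is not a finite union of locally closed tori.
\end{theorem}

\section{Charts}\label{charts}

A substitution $\Phi$ from a quiver $Q'$ to $Q$ consists of the following data:
\begin{itemize}
\item finite sets $B_i$ for $i\in Q_0$, and a map $v:\bigsqcup_iB_i\rightarrow Q'_0$ with finite fibres;
\item for each $\alpha:i\rightarrow j$, a $B_j\times B_i$ matrix $\Phi_\alpha$ whose $(b',b)$ entry is an integral combination of paths, possibly of length zero, from $v(b)$ to $v(b')$.
\end{itemize}
It defines an exact functor on representations, with $\Phi(X)_i=\bigoplus_{b\in B_i}X_{v(b)}$, and hence morphisms $M_{d'}(Q')\rightarrow M_{\Phi(d')}(Q)$.

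A grading of $\Phi$ assigns degrees in ${\bf Z}Q_1$ to the arrows of $Q'$ and to the elements of the $B_i$, such that the $(b',b)$ entry of $\Phi_\alpha$ is homogeneous of degree
$$\deg b+\alpha-\deg b'.$$
Then rescaling $\Phi(X)$ by $t\in T_Q$ has the same effect as rescaling each $X_\beta$ by $t^{\deg\beta}$, up to the base change given by the scalars $t^{\deg b}$. Graded substitutions can be composed, and restricted to full subquivers of $Q'$.

A Serre subcategory is a full subcategory closed under subobjects, quotients and extensions. We call $\Phi$ \'etale on a Serre subcategory if it preserves simplicity there and is bijective on $\Hom$ and $\Ext^1$ between its objects. By the five lemma, it suffices to check this for simple objects.

Let $J\subset Q_0$. A representation is $J$-trivial if all arrows with an end in $J$ vanish on it. A simple representation is $J$-essential if it is not $J$-trivial; equivalently, it is non-trivial and its support meets $J$.

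\begin{definition}
Let $Q'$ arise from $Q$ by adding a finite set $C$ of vertices and finitely many arrows, each with an end in $C$. For each $c\in C$, let $L_c$ be a non-empty set of loops at $c$, and let $F_c$ be the free group on $L_c$. We view $F_c$-modules as representations of $Q'$ concentrated at $c$, on which the arrows outside $L_c$ vanish. A $J$-chart of $Q$ consists of such data and a graded substitution $\Phi$ from $Q'$ to $Q$ such that
\begin{enumerate}
\item the restriction of $\Phi$ to $Q$ is the identity, with $\deg\alpha=\alpha$ and $\deg b=0$;
\item $\Phi$ is \'etale on the Serre subcategory ${\cal B}$ generated by the $F_c$-modules, for $c\in C$, and the $J$-trivial representations of $Q$.
\end{enumerate}
\end{definition}

We write $L=\bigcup_cL_c$. The restriction of $\Phi$ to $F_c$-modules is a cell $E_c$. By the second condition, $E_c(W)$ is $J$-essential for each simple $W$. For a tuple $n=(n_c)$ of positive integers and $d=\sum_cn_c\dim E_c$, we have a morphism
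\begin{equation}\label{piece}
\prod_{c\in C}\Ch_{n_c}(F_c)\rightarrow M_d(Q),\quad (W_c)\mapsto\bigoplus_cE_c(W_c).
\end{equation}

The following charts will start our induction.

\begin{lemma}\label{base}
Let $\Gamma$ be a finite full subquiver with vertices in $J$, whose connected components $\Gamma_c$ are strongly connected and contain an arrow. There is a $J$-chart such that each $E_c$ is an equivalence onto the category of representations of $\Gamma_c$ with all arrows invertible. For this chart, (\ref{piece}) is an open embedding.
\end{lemma}

\proof Choose a spanning tree of each $\Gamma_c$, and let $L_c$ contain one loop $g_\alpha$ for each arrow $\alpha$ of $\Gamma_c$ outside the tree. For each vertex $i$ of $\Gamma$, choose an arrow $p(i)$ of $\Gamma$ ending in $i$ and an arrow $q(i)$ of $\Gamma$ starting in $i$. Put $\Phi(X)_i=X_i\oplus X_c$ for $i$ in $\Gamma_c$, and $\Phi(X)_i=X_i$ outside $\Gamma$. For $\alpha:i\rightarrow j$, the blocks of $\Phi_\alpha$, as far as they exist, are:
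\begin{itemize}
\item from $X_i$ to $X_j$, the arrow $\alpha$;
\item from $X_c$ to $X_c$, the identity if $\alpha$ is in the tree, and $g_\alpha$ otherwise;
\item from $X_c$ to $X_j$, zero if $\alpha=p(j)$, and a new arrow $c\rightarrow j$ otherwise;
\item from $X_i$ to $X_c$, zero if $\alpha=q(i)$, and a new arrow $i\rightarrow c$ otherwise.
\end{itemize}
Choose the degrees of the summands $X_c$ along the trees so that the identity blocks have the required degree. Each new arrow or loop occurs in exactly one block, which determines its degree. So $\Phi$ is graded.

The representations of $\Gamma_c$ with invertible arrows form a Serre subcategory: the dimension of a subrepresentation cannot decrease along an arrow, so it is constant. Normalizing the tree arrows to the identity identifies this category with that of $F_c$-modules. This proves the \'etale property among these modules. It also gives an inverse to (\ref{piece}) on the open set where the determinants along the cycles of $\Gamma$ do not vanish.

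Let $Y$ be $J$-trivial. For the pair $(E_c(W),Y)$, the map (\ref{complex}) sends $(f_i)$ to $(-f_jE_c(W)_\alpha)_\alpha$. Its components at the arrows $p(j)$ form an isomorphism. Hence $\Hom(E_c(W),Y)=0$, and the remaining components map isomorphically to $\Ext^1(E_c(W),Y)$. These components make up $\Ext^1_{Q'}(W,Y)$. The pair $(Y,E_c(W))$ is treated in the same way, using the $q(i)$. On representations of $Q$, there is nothing to prove.\hb

Next, let $\widetilde Q$ be obtained by subdividing an arrow $\beta:i\rightarrow j$ into
$$i\stackrel{\beta'}{\rightarrow}o\stackrel{\beta''}{\rightarrow}j.$$
Put $\widetilde J=J\cup\{o\}$ if $\beta$ has an end in $J$, and $\widetilde J=J$ otherwise. Let $\kappa$ be the functor which forgets $o$ and composes $\beta'$ and $\beta''$.

\begin{lemma}\label{subdivide}
A $\widetilde J$-chart of $\widetilde Q$ with cells $\widetilde E_c$ induces a $J$-chart of $Q$ with cells $\kappa\widetilde E_c$.
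\end{lemma}

\proof A vertex $o$ without loops can be eliminated from any quiver, by introducing one arrow for each path of length two through $o$. The corresponding functor $\kappa$ is truncation by an idempotent, so it induces a bijection from the simples other than $S_o$ to the simples of the new quiver. It has an exact right adjoint $\iota$, with $\iota(Y)_o=\bigoplus_{o\rightarrow u}Y_u$ and $\kappa\iota={\rm id}$. Consequently, $\kappa$ is bijective on $\Ext^k(X,Z)$ if $Z$ is in the essential image of $\iota$. By (\ref{complex}), this image is characterized by $\Hom(S_o,Z)=\Ext^1(S_o,Z)=0$.

Let $\widetilde\Phi$ be the given chart. Eliminate $o$ from its quiver $\widetilde Q'$ to obtain a quiver $Q'\supset Q$ and functors $\kappa',\iota'$. The entries of $\kappa\widetilde\Phi$ are combinations of paths between vertices other than $o$. Hence $\kappa\widetilde\Phi=\Phi\kappa'$ for a substitution $\Phi$ from $Q'$ to $Q$. It is graded via $\beta'\mapsto\beta$, $\beta''\mapsto0$, and restricts to the identity on $Q$.

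The simples of ${\cal B}$ are the images under $\kappa'$ of the simples of $\widetilde{\cal B}$ other than $S_o$. Therefore $\Phi$ preserves their simplicity, and $\iota'{\cal B}\subset\widetilde{\cal B}$. Let $X,Y\in{\cal B}$. Since $\widetilde\Phi$ is \'etale on $\widetilde{\cal B}$ and fixes $S_o$, the representation $\widetilde\Phi\iota'Y$ is in the essential image of $\iota$. So $\Phi=\kappa\widetilde\Phi\iota'$ induces isomorphisms
$$\Ext^k(X,Y)\simeq\Ext^k(\iota'X,\iota'Y)\simeq\Ext^k(\widetilde\Phi\iota'X,\widetilde\Phi\iota'Y)\simeq\Ext^k(\Phi X,\Phi Y)$$
for $k=0,1$.\hb

\section{Description of fixed points}\label{fixed}

Order $\Lambda={\bf Q}[\varepsilon]$ by the values at small positive $\varepsilon$. A weight function is a map $\ell:Q_1\rightarrow\Lambda$ with finite image, extended additively to paths and to ${\bf Z}Q_1$. A representation is $\ell$-bounded if all cycles of negative weight act nilpotently. These representations form a Serre subcategory. Define closed subsets
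$$M_d^0(Q,\ell)\subset M_d^+(Q,\ell)\subset M_d(Q)$$
by the vanishing of $t_\omega$ for $\ell(\omega)\neq0$, respectively for $\ell(\omega)<0$. It suffices to impose this on generating cycles, since the coordinate ring is graded by ${\bf Z}Q_1$.

Evaluating at a small positive rational number and clearing denominators, we find a linear form $\theta:\Lambda\rightarrow{\bf Q}$ which is integral on the values of $\ell$ and preserves the signs of the weights of the generating cycles. Let $t\in{\bf C}^*$ rescale $\alpha$ by $t^{\theta\ell(\alpha)}$. Then $M_d^0(Q,\ell)$ is the fixed point set, and $M_d^+(Q,\ell)$ is the set of points having a limit for $t\rightarrow0$. The affine morphism
$$\lim:M_d^+(Q,\ell)\rightarrow M_d^0(Q,\ell)$$
preserves the traces of weight zero, so it does not depend on $\theta$.

Let $\wh Q$ be the covering quiver with vertices $Q_0\times\Lambda$ and an arrow $(i,\lambda)\rightarrow(j,\lambda+\ell(\alpha))$ for each $\alpha:i\rightarrow j$ and each $\lambda$. We call $\lambda$ the level of $(i,\lambda)$. We write $X[\lambda]$ for the shift of a representation which raises all levels by $\lambda$, and $\pi$ for the functor which forgets levels. The next lemma is a variant of the results of \cite[Sections 3 and 4]{R}.

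\begin{lemma}\label{cover}
For $k=0,1$, we have
$$\Ext^k_Q(\pi X,\pi Y)=\bigoplus_\lambda\Ext^k_{\wh Q}(X,Y[\lambda]).$$
The functor $\pi$ induces a bijection from the simples of $\wh Q$, up to shift, to the simples of $Q$ on which all cycles of non-zero weight act nilpotently.
\end{lemma}

\proof The formula follows from (\ref{complex}). If $U\subset\pi X$ is a subrepresentation, the components of highest level of the elements of the $U_i$ span a subrepresentation of $X$ of the same dimension. So $\pi$ preserves simplicity, and the formula gives injectivity up to shift.

Let $Y$ be a simple representation of $Q$ as in the statement, and let $H_\lambda\subset{\rm End}_{\bf C}(Y)$ be spanned by the paths of weight $\lambda$. By Burnside's theorem, these spaces span ${\rm End}_{\bf C}(Y)$. We have ${\rm tr}(H_\lambda H_\mu)=0$ for $\lambda+\mu\neq0$, so their sum is direct, by non-degeneracy of the trace form. This grading by a finitely generated free abelian group is given by a homomorphism from a torus to ${\rm PGL}(Y)$. The homomorphism lifts to ${\rm GL}(Y)$, since an extension of a torus by ${\bf C}^*$ splits. The weight spaces of a lift make $Y$ a representation of $\wh Q$.\hb

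Call a non-trivial simple representation of $\wh Q$ anchored if the lowest level in its support is $0$. Let $U_{\wh d}\subset M_{\wh d}(\wh Q)$ be the set of direct sums of anchored simples. If $\pi\wh d\leq d$, applying $\pi$ and adding trivial summands defines a morphism
$$p_{\wh d}:M_{\wh d}(\wh Q)\rightarrow M_d(Q).$$
It is finite by (B).

\begin{lemma}\label{anchor}
The non-empty sets $p_{\wh d}(U_{\wh d})$ form a decomposition of $M_d^0(Q,\ell)$. Each $U_{\wh d}$ is open, and maps to its image by a finite bijection.
\end{lemma}

\proof By Lemma \ref{cover}, the $U_{\wh d}$ map injectively, and their images partition $M_d^0(Q,\ell)$. Only finitely many of them are non-empty, because simples have connected support. Order the corresponding $\wh d$ first by total dimension, then by $\sum\lambda\wh d_{i,\lambda}$, and break ties arbitrarily.

Suppose that $X\in M_{\wh d}(\wh Q)$ is not in $U_{\wh d}$. All its levels are non-negative. Deleting its trivial summands and shifting the others down gives a point with the same image, in some $U_{\wh e}$ with $\wh e<\wh d$. So the union of the $p_{\wh e}(U_{\wh e})$ for $\wh e\leq\wh d$ equals the union of the full images of these finite morphisms, and is closed. Moreover, $U_{\wh d}$ is the preimage of the complement of the earlier strata. Both claims follow.\hb

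Given $\wh d$, let $\wh J$ consist of the lowest vertex of $\supp(\wh d)$ above each vertex of $\supp(\pi\wh d)$. Every summand of a point of $U_{\wh d}$ is $\wh J$-essential. On the other hand, if $X$ is supported in $\supp(\wh d)$ and $\lambda>0$, then $X[\lambda]$ vanishes on $\wh J$. A $\wh J$-chart therefore controls the extensions between its cells and their shifts. This is the reason for including the set $J$ in the definition of a chart.

\begin{proposition}\label{descent}
Let $\wh\Phi$ be a $\wh J$-chart of $\wh Q$ whose cells $\wh E_c$ are supported in $\supp(\wh d)$. Then $Q$ has a $Q_0$-chart with the same sets $C$ and $L_c$, whose cells are the $\pi\wh E_c$. It satisfies $\ell(\deg g)=0$ for all $g\in L$.
\end{proposition}

\proof Call an arrow of the quiver of $\wh\Phi$ extra if it is not in $\wh Q_1\cup L$. Let $X,Y$ be representations on which the extra arrows vanish. For an extra arrow $\beta:x\rightarrow y$ and $f\in\Hom(X_x,Y_y)$, let $\beta$ act on $X\oplus Y$ by $f$, and apply $\wh\Phi$. The off-diagonal part of the result is an element $\xi_\beta(f)$ of the target of (\ref{complex}) for the pair $(\wh\Phi X,\wh\Phi Y)$. It is computed from those paths in $\wh\Phi$ which contain $\beta$ once and no other extra arrow.

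Suppose that one of $X,Y$ is a module over some $F_c$, and that the other is either a module over some $F_{c'}$ or $\wh J$-trivial. By the \'etale property, the $\xi_\beta$ identify $\Ext^1(\wh\Phi X,\wh\Phi Y)$ with $\bigoplus_\beta\Hom(X_x,Y_y)$, except for an additional summand $\Ext^1_{F_c}(X,Y)$ when both are modules over the same $F_c$.

For $u\in Q_0$, let $F_u$ be the trivial group and put $\wh E_u(W)=W\otimes S_{(u,0)}$. Let $u,v\in C\cup Q_0$, not both in $Q_0$, and consider a pair
$$(\wh E_u(W),\wh E_v(W')[\lambda]).$$
The previous paragraph applies to it if $u\in C$ and either $v\in Q_0$ or $\lambda\geq0$. In the remaining cases, it applies after shifting both members by $-\lambda$. At each vertex, a $\wh J$-trivial member of the pair is a direct sum of copies of $W$ or $W'$, and we split each $\xi_\beta$ accordingly. Summing over $\lambda$ and using Lemma \ref{cover}, we obtain maps $\xi_\gamma$ which induce an isomorphism
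\begin{equation}\label{extbasis}
\delta_{uv}\Ext^1_{F_u}(W,W')\oplus\bigoplus_\gamma\Hom_{\bf C}(W,W')\simeq\Ext^1_Q(\pi\wh E_u(W),\pi\wh E_v(W')).
\end{equation}
The entries of $\xi_\gamma(f)$ are integral combinations of products $w'fw$, where $w,w'$ are words in $L$. These expressions do not depend on $W,W'$, and there are finitely many indices $\gamma$ altogether. The same argument shows that the space of homomorphisms between the two representations in (\ref{extbasis}) is $\delta_{uv}\Hom_{F_u}(W,W')$.

Define $Q'$ by adding to $Q$ the vertices $C$, the loops $L$, and an arrow $u\rightarrow v$ for each $\gamma$. Let $\Phi(X)$ be obtained from
$$X|_Q\oplus\bigoplus_c\pi\wh E_c(X_c)$$
by adding $\sum_\gamma\xi_\gamma(X_\gamma)$ to the matrices of the arrows. By (\ref{extbasis}) and Lemma \ref{cover}, this substitution is \'etale on ${\cal B}$.

To grade it, project all degrees along ${\bf Z}\wh Q_1\rightarrow{\bf Z}Q_1$. If $\gamma$ arises from $\beta$ and a copy indexed by $b$ in the target, respectively in the source, give it the degree $\deg\beta-\deg b$, respectively $\deg\beta+\deg b$. If no splitting took place, give it the degree $\deg\beta$.

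Finally, let $\theta$ be any linear form which is integral on the values of $\ell$. Rescaling the arrows by $t^{\theta\ell(\alpha)}$ does not change the isomorphism class of $\pi\wh E_c(W)$, but amounts to rescaling $g\in L_c$ by $t^{\theta\ell(\deg g)}$. Full faithfulness for one-dimensional $W$ gives $\theta\ell(\deg g)=0$, and hence $\ell(\deg g)=0$.\hb

\section{Attracting sets}\label{attracting}

We use Luna's fundamental lemma in the following form.

\begin{theorem}{\rm\cite{L}}\label{luna}
Let $f:V\rightarrow V'$ be an equivariant morphism of smooth affine varieties with actions of a reductive group $G$. Suppose that $f$ is \'etale at $x$, that the orbits of $x$ and $f(x)$ are closed, and that $f$ is injective on $Gx$. Then the image of $x$ has an open neighbourhood $O\subset V//G$ such that $O\rightarrow V'//G$ is \'etale, and the preimage of $O$ in $V$ maps isomorphically to $O\times_{V'//G}V'$.
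\end{theorem}

Let $\Phi$ be a $Q_0$-chart of $Q$ such that the weight function $\ell'=\ell\circ\deg$ on $Q'$ vanishes on $L$. Choose $\nu$ larger than the degrees in $\varepsilon$ of all values of $\ell'$, and put
$$\ell''(\beta)=\ell'(\beta)-\varepsilon^\nu\ \mbox{ for }\beta\notin L,\qquad\ell''(g)=0\ \mbox{ for }g\in L.$$
Let ${\cal A}$ be the Serre subcategory of $\ell''$-bounded representations of $Q'$ on which the loops in $L$ are invertible. For a dimension vector $d'$, let $A'\subset M_{d'}(Q')$ be the set of points belonging to ${\cal A}$. Let
$$P'\simeq\prod_c\Ch_{d'_c}(F_c)$$
be the locally closed subvariety of points on which the loops in $L$ are invertible and all other arrows vanish. A cycle has negative $\ell''$-weight exactly if it has negative $\ell'$-weight, or has $\ell'$-weight zero and uses an arrow outside $L$. By (A), we thus have $A'=\lim^{-1}(P')$, the limit being taken for $\ell'$. Put $d=\Phi(d')$.

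\begin{proposition}\label{attract}
The functor $\Phi$ is \'etale on ${\cal A}$ and maps ${\cal A}$ to $\ell$-bounded representations. If $\Phi$ maps $P'$ by a finite bijection onto a locally closed subvariety $P\subset M_d(Q)$, then it induces isomorphisms $P'\simeq P$ and $A'\simeq\lim^{-1}(P)$.
\end{proposition}

\proof Choose $\theta$ as in section \ref{fixed}, simultaneously for $M_{d'}(Q')$ and $M_d(Q)$. Consider
$$f:G_d\times^{G_{d'}}R_{d'}(Q')\rightarrow R_d(Q),\quad [g,X]\mapsto g\Phi(X),$$
and the induced morphism $h:M_{d'}(Q')\rightarrow M_d(Q)$. The grading of $\Phi$ provides a ${\bf C}^*$-action on the source of $f$, commuting with $G_d$, for which $f$ and $h$ are equivariant. In particular, $h(A')\subset M_d^+(Q,\ell)$.

The derivative of $\Phi$ at $X$ maps the complex (\ref{complex}) for $(X,X)$ to the one for $(\Phi X,\Phi X)$. The differential of $f$ at $[1,X]$ is bijective exactly if this map is a quasi-isomorphism. So $f$ is \'etale there if and only if $\Phi$ is bijective on ${\rm End}(X)$ and $\Ext^1(X,X)$.

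For semisimple $X$ in $P'$, this holds because $\Phi$ is a chart. Moreover, $\Phi X$ is then semisimple, with the same automorphism group as $X$. So the conclusion of Theorem \ref{luna} holds over a neighbourhood of $P'$, and hence over the union $O$ of its ${\bf C}^*$-translates. This union contains $A'$.

Let $X\in{\cal A}$ be semisimple of dimension vector $d'$. By what we have shown, $f$ is \'etale at $[1,X]$ and maps the closed orbit of this point to a closed orbit. Hence $\Phi X$ is semisimple, and $\Phi$ is bijective on ${\rm End}(X)$ and $\Ext^1(X,X)$. As $d'$ was arbitrary, we may apply this to the simples of ${\cal A}$ and to sums of two of them. This proves the first assertion.

Under the additional assumption, $P'\rightarrow P$ is finite, bijective and unramified, hence an isomorphism. The rest is an instance of the known invariance of attracting sets under \'etale maps (see \cite{Ri}); we include the argument. The variety $A=\lim^{-1}(P)$ is affine, with coordinate ring $H=\bigoplus_{k\geq0}H_k$ and $H_0={\bf C}[P]$. Since $h|_O$ is \'etale, the inverse $P\rightarrow P'$ extends uniquely to a section of $h$ over each thickening ${\rm Spec}(H/H_{>k})$. By uniqueness, these sections are equivariant and compatible. They therefore define a graded homomorphism ${\bf C}[M_{d'}(Q')]\rightarrow H$, that is, an equivariant section $\sigma$ of $h$ over $A$. Its image lies in $A'$. By the same uniqueness, $\sigma h$ is the identity on the analogous thickenings of $P'$ in $A'$, and hence on $A'$.\hb

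\section{Construction of the decomposition}\label{induction}

A setting is a tuple $(Q,J,\ell,d)$ such that $\ell(\alpha)>0$ for all arrows without an end in $J$. Let
$$N=N(Q,J,\ell,d)\subset M_d^+(Q,\ell)$$
be the set of points all of whose simple summands are $J$-essential. It is open in $M_d^+(Q,\ell)$, since the direct sum maps are finite. We prove the following statement, which is adapted to induction.

\begin{theorem}\label{general}
For every setting, $N$ has a decomposition in which each stratum $Z$ comes with a $J$-chart $\Phi$ and positive integers $n=(n_c)$ such that
\begin{enumerate}
\item[(i)] the morphism (\ref{piece}) is an isomorphism onto $Z$;
\item[(ii)] all representations $E_c(W)$ are $\ell$-bounded;
\item[(iii)] the rank of any arrow $\alpha$ on $E_c(W)$ is $\rho_{c,\alpha}\dim W$, with $\rho_{c,\alpha}$ independent of $W$.
\end{enumerate}
\end{theorem}

An arrow of $\supp(d)$ is called pinned if, within $\supp(d)$, it is the only arrow leaving its source or the only arrow entering its target. It is then injective, respectively surjective, on every representation of $\supp(d)$ without trivial composition factors. In particular, it is non-zero on such a representation of dimension vector $d$. If all arrows of $\supp(d)$ are pinned, (iii) holds automatically.

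The size of a vertex $i$ of $\supp(d)$ is $2d_i$ if $i\in J$, and $2d_i+1$ otherwise. The complexity of the setting is the multiset consisting of the sizes of all vertices of $\supp(d)$ and, for each arrow of $\supp(d)$ which is not pinned, two copies of the smaller size of its ends. We compare two multisets by the multiplicities of the largest number at which they differ. This is a well-ordering, in which replacing an element by finitely many smaller ones gives a smaller multiset.

{\bf Proof of Theorem \ref{general}:} We use induction on the complexity, and may assume $N\neq\emptyset$.

{\bf Case 1:} {\it Some arrow $\beta:i\rightarrow j$ of $\supp(d)$ is not pinned.}

Subdivide $\beta$ as in Lemma \ref{subdivide}, and give both halves the weight $\ell(\beta)/2$. For $0\leq\rho\leq\min(d_i,d_j)$, extend $d$ by the entry $\rho$ at $o$. This is a setting of smaller complexity. Indeed, the two copies contributed by $\beta$ are replaced by at most one number, which is not larger; the two halves are pinned if $\rho>0$; and pinned arrows stay pinned.

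The cycles of the two quivers correspond to each other, so $\kappa$ induces a closed embedding $M_{(d,\rho)}(\widetilde Q)\rightarrow M_d(Q)$. On a semisimple representation without summand $S_o$, the arrow $\beta'$ is surjective and $\beta''$ is injective. Hence the image is the locus where $\beta$ has rank at most $\rho$, and the set $N$ of the new setting maps onto the part of $N$ where the rank equals $\rho$. These parts form a decomposition of $N$. Induction and Lemma \ref{subdivide} give the required strata. Properties (i) and (ii) are inherited, and so is (iii) for the arrows other than $\beta$. The rank of $\beta$ on $E_c(W)$ is $\dim\widetilde E_c(W)_o$, which gives (iii) for $\beta$.

{\bf Case 2:} {\it All arrows of $\supp(d)$ are pinned, and those with an end in $J$ join vertices of equal size.}

Each connected component of $\supp(d)$ carries a $J$-essential simple. So it contains an arrow and meets $J$. Consequently it is contained in $J$, and $d$ is constant on it. All its arrows are then invertible on every point of $N$. Thus it has no cycle of negative weight, and it is strongly connected by (A). Lemma \ref{base} now exhibits $N$ as a single stratum.

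{\bf Case 3:} {\it All arrows of $\supp(d)$ are pinned, and one of them, say $a:i\rightarrow j$, has an end in $J$ and joins vertices of different sizes.}

{\it Step 1: lowering the weight of $a$.} Add distinct powers of $\varepsilon$ to the weights of the arrows of $\supp(d)$, with exponents larger than the degrees of all values of $\ell$. This does not change the set of cycles of negative weight in $\supp(d)$, so it affects neither $N$ nor (ii). We may therefore assume that the weights of these arrows are linearly independent over ${\bf Q}$.

For positive $s\in\Lambda$, let $\ell_s$ be obtained from $\ell$ by subtracting $s$ from the weight of $a$. Every $\ell_s$-bounded representation is $\ell$-bounded. Every cycle in $\supp(d)$ of $\ell_s$-weight zero passes through $a$.

Since $a$ is non-zero on each $x\in N$, by (A) we can define $s(x)>0$ as the minimum of $\ell(\omega)/|\omega|_a$ over the generating cycles through $a$ with $t_\omega(x)\neq0$. This function has finitely many values. We have $x\in M_d^+(Q,\ell_s)$ exactly for $s\leq s(x)$, and the limit of $x$ for $\ell_s$ is non-zero exactly for $s=s(x)$. So the non-empty sets
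$$N_s=\{x\in N\cap M_d^+(Q,\ell_s)\,:\,\lim x\neq0\}$$
form a decomposition of $N$. We fix $s$, and apply section \ref{fixed} to $\ell_s$.

{\it Step 2: decomposing the set of limits.} Let $\wh d\neq0$ satisfy $\pi\wh d\leq d$ and $U_{\wh d}\neq\emptyset$. We claim that the setting $(\wh Q,\wh J,1,\wh d)$ has smaller complexity than the given one.

All arrows of $\supp(\wh d)$ are pinned, being lifts of pinned arrows. If a vertex $u$ of $\supp(d)$ has a lift with entry $d_u$, then this is its only lift in $\supp(\wh d)$. It lies in $\wh J$, and has size $2d_u$. Otherwise all lifts of $u$ have size less than $2d_u$. So the claim holds unless all vertices of $\supp(d)$ lie in $J$ and have a lift with the full entry.

In that situation, take $X\in U_{\wh d}$. Then $\pi X$ has dimension vector $d$ and no trivial summand, so all arrows of $\supp(d)$ are non-zero on it. Hence $\supp(\wh d)$ projects isomorphically to $\supp(d)$, and all cycles in $\supp(d)$ satisfy $\ell(\omega)=s|\omega|_a$. By linear independence, all $|\omega|$ are proportional. As every arrow lies on a cycle by (A), $\supp(d)$ is a single oriented cycle. Its arrows are then both injective and surjective on $\pi X$, so $d$ is constant. This contradicts the choice of $a$, and proves the claim.

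By induction, $N(\wh Q,\wh J,1,\wh d)$ has a decomposition as in the theorem. The subset $U_{\wh d}$ is the union of those strata all of whose cells meet level $0$. By Lemma \ref{anchor}, the images $P$ of these strata, for all $\wh d\neq0$, form a decomposition of $M_d^0(Q,\ell_s)\setminus\{0\}$, and each stratum maps to its image by a finite bijection. It remains to decompose $N\cap\lim^{-1}(P)$ for one such $P$.

{\it Step 3: passing to a new quiver.} Let $\wh\Phi$ and $(\wh n_c)_{c\in C}$ be the data of the stratum above $P$. Proposition \ref{descent} gives a $Q_0$-chart $\Phi$ of $Q$, with quiver $Q'$. Let $d'$ be equal to $d-\pi\wh d$ on $Q_0$ and to $\wh n$ on $C$, and let $J'=J\cup C$. Form $\ell''$, ${\cal A}$ and $A'$ as in section \ref{attracting}, starting from $\ell_s$. An arrow without an end in $J'$ is an arrow of $Q$ different from $a$, and has positive $\ell''$-weight. So $(Q',J',\ell'',d')$ is a setting. We claim that it has smaller complexity, too.

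Let $K$ be the vertex set of $\supp(\pi\wh d)$, and let $D$ be the largest size of a vertex of $K$ in the original setting. For simple $W$, some cycle has non-zero trace on $\pi\wh E_c(W)$. It has $\ell_s$-weight zero, so it passes through $a$. Hence $i,j\in K$ and $\wh n_c\leq\min(d_i,d_j)$. Since $i$ and $j$ have different sizes, $2\wh n_c<D$. In the new setting, all vertices of $K\cup C$ in $\supp(d')$ therefore have size less than $D$. The other sizes are unchanged.

Consider an arrow of $\supp(d')$ with no end in $K\cup C$. Suppose that it is the only arrow of $\supp(d)$ leaving its source $u$. Then $Q$ has no arrow from $u$ to $K$, so
$$\Ext^1_{Q'}(S_u,W)=\Ext^1_Q(S_u,\pi\wh E_c(W))=0$$
for all $F_c$-modules $W$. Thus $Q'$ has no arrow from $u$ to $C$, and our arrow is still pinned. The dual argument applies to an arrow pinned at its target.

The new complexity is therefore obtained by removing the sizes of the vertices of $K$, including $D$, and adding finitely many numbers less than $D$. This proves the claim.

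{\it Step 4: conclusion.} Put $N'=N(Q',J',\ell'',d')$. By Proposition \ref{attract}, $\Phi$ induces an isomorphism $A'\simeq\lim^{-1}(P)$ and preserves simplicity on ${\cal A}$. A simple of ${\cal A}$ which vanishes on $C$ is fixed by $\Phi$. A simple of ${\cal A}$ which does not vanish on $C$ is $J'$-essential, and its image is $J$-essential, being non-zero at both $i$ and $j$. Hence
$$N'\cap A'\simeq N\cap{\lim}^{-1}(P).$$
By induction, $N'$ has a decomposition as in the theorem. The subset $N'\cap A'$ is defined in $N'$ by invertibility of the loops in $L$. By (iii) it is a union of strata, and by (ii) and (iii) the cells of these strata take all their values in ${\cal A}$.

Let $\Psi$ be the $J'$-chart of such a stratum. Delete the vertices $C$ from its quiver, and restrict $\Phi\Psi$ to the remaining full subquiver. The $J$-trivial representations of $Q$ are $J'$-trivial for $Q'$. They also lie in ${\cal A}$, since only arrows of positive $\ell''$-weight are non-zero on them. As $\Phi$ is \'etale on ${\cal A}$, the restriction of $\Phi\Psi$ is a $J$-chart of $Q$. It satisfies (i) by the isomorphism above, (ii) by Proposition \ref{attract}, and (iii) because all arrows of $\supp(d)$ are pinned.\hb

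Two further properties follow by going through this construction. Neither the distinction of cases nor the admissible choices (of arrows, spanning trees and powers of $\varepsilon$) change when $d$ is replaced by a multiple. We agree to make the same choices for proportional dimension vectors.

\begin{lemma}\label{scaling}
Let $k\geq1$. Then $(\Phi,n)$ belongs to a stratum for $(Q,J,\ell,d)$ if and only if $(\Phi,kn)$ belongs to a stratum for $(Q,J,\ell,kd)$.
\end{lemma}

\proof Either assumption implies, by (ii), that both sets $N$ are non-empty. We use induction on the complexity, noting that comparisons of complexities are invariant under scaling. Case 2 is clear. In Cases 1 and 3, it suffices to see that the intermediate dimension vectors leading to a stratum $(\Phi,kn)$ are divisible by $k$, for then the inductive assumption applies to each intermediate setting.

In Case 1, the extended dimension vector is an integral combination of dimension vectors of cells, with coefficients $kn_c$. In Case 3, the same holds for $d'$. So $k$ divides $\wh n=d'|_C$, and hence $\wh d=\sum_c\wh n_c\dim\wh E_c$.\hb

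Call a stratum elementary if it has a single cell, of rank one and with $n_c=1$.

\begin{lemma}\label{strings}
In every setting, the elementary strata are exactly the string families contained in $N$.
\end{lemma}

\proof We again follow the induction. In Case 1, $\kappa$ matches the string families of the two quivers. For the other cases, recall that each basis vector of a string representation is annihilated by all arrows but one.

In Case 2, all arrows are invertible. So $N$ contains a string representation only if $\supp(d)$ is a single oriented cycle and, by simplicity, all entries of $d$ on it are $1$. This is exactly the condition for $N$ to be elementary, and $N$ is then a string family.

In Case 3, let $\Sigma_\omega\subset N$. The function $s(x)$ has the value $s=\ell(\omega)/|\omega|_a$ on this family. So $\ell_s(\omega)=0$, and $\Sigma_\omega$ is the image of an anchored string family of $\wh Q$. The latter is an elementary stratum by induction. For $P=\Sigma_\omega$, we thus have $C=\{c\}$ and $L=\{g\}$, and $d'$ is the unit vector at $c$. Now $P'\subset N'$ is the string family of the loop $g$. It is an elementary stratum by induction, and so is its image $P$.

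Conversely, an elementary stratum of $N$ is the image of an elementary stratum in some $N'\cap A'$, which is a string family by induction. Its members are non-zero at all vertices of $C\neq\emptyset$, and the loops in $L$ are invertible on them. This forces $C=\{c\}$ and $L=\{g\}$, and the family is $\Sigma_g=P'$. Hence $d'$ is the unit vector at $c$, and the stratum above $P$ is elementary. By induction it is a string family of $\wh Q$. Its image $P$ consists of simples, and is the string family of the projected cycle.\hb

{\bf Proof of Theorem \ref{main}:} Take $J=Q_0$ and $\ell=1$. Then $N$ contains $M_d^{simp}(Q)\setminus\{0\}$ as an open subset. A point $\bigoplus_cE_c(W_c)$ of a stratum is simple exactly if there is only one cell and $W_c$ is irreducible. Let ${\cal E}$ consist of the cells of the strata with $|C|=1$ and $n_c=1$, for all $d$. The first assertion follows from Theorem \ref{general} and Lemma \ref{scaling}. The second holds because charts are graded, and the third is Lemma \ref{strings}.\hb

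{\bf Proof of Corollary \ref{tori}:} The strata are stable under the diagonal ${\bf C}^*$, which acts with finite stabilizers. Their quotients therefore decompose ${\bf P}M_d^{simp}(Q)$, and each string family gives one point.

The torus $({\bf C}^*)^r$ acts on $\Irr_n(F_r)$ with finite stabilizers, as one sees from the determinants of the generators. For $r\geq2$, it thus acts on $\Irr_n(F_r)/{\bf C}^*$ without fixed points. The Euler characteristic of a variety with a torus action equals that of its fixed point set (see \cite[Theorem 5.4]{R}), so it is zero.

If $d$ is indivisible, then $n=1$ throughout. The strata are tori, and so are their quotients by one-dimensional subtori. If the point $0$ is simple, we add it to $M_d^{simp}(Q)\setminus\{0\}$ as a torus of dimension zero.\hb

In particular, we have recovered Theorem \ref{reineke} without using it.

\section{An obstruction to open tori}\label{brauer}

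In this section we prove Theorem \ref{notorus}. The final step is Amitsur's method \cite{Am} of specializing a generic division algebra to a field of iterated Laurent series.

A symbol algebra $(x,y)$ of degree $k$ is generated by $u,v$ with $u^k=x$, $v^k=y$ and $uv=\zeta vu$, where $\zeta$ is a primitive $k$-th root of unity. By a theorem of Magid \cite{Ma} (see also \cite{GP}), the Brauer group of a complex torus with character lattice $\Xi$ is $(\bigwedge^2\Xi)\otimes{\bf Q}/{\bf Z}$. The symbol algebra of degree $k$ on characters $x,y$ has class $\frac{e}{k}\,x\wedge y$, where $e$ is prime to $k$ and each such residue $e$ occurs for one $\zeta$.

{\bf Proof of Theorem \ref{notorus}:} Write $M=M_d^{simp}(Q)$, and let $U\subset M$ be an open torus. The simple representations on fixed spaces $V_i$ form a principal bundle over $M$ with group $PG_d=G_d/{\bf C}^*$. For $d_i\neq0$, the algebras ${\rm End}(V_i)$ thus descend to Azumaya algebras ${\cal D}_i$ of degree $d_i$ on $M$. They all have the same Brauer class $\eta$, because $\Hom(V_i,V_j)$ descends to a vector bundle with endomorphism algebra ${\cal D}_j\otimes{\cal D}_i^{op}$. So the index of $\eta$ at the generic point divides $n$.

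Let $D$ be a central simple algebra of degree $n$ over a field $K\supset{\bf C}$. We claim that $\eta$ specializes to the class of $D$ at some point of $U(K)$. Writing $V_i={\bf C}^{d_i/n}\otimes{\bf C}^n$ embeds ${\rm PGL}_n$ into $PG_d$. Twist $R_d(Q)$ by the ${\rm PGL}_n$-torsor of $D$. The result is a $K$-vector space, by Hilbert's Theorem 90, with a dominant morphism to $M_d(Q)_K$. Since $K$ is infinite, it has a rational point mapping into $U$. The fibre of ${\cal D}_i$ at the image is the matrix algebra $M_{d_i/n}(D)$, which proves the claim.

By Magid's theorem and the normal form of integral alternating matrices, $U$ has coordinates $x_1,x_2,\ldots$ such that $\eta|_U$ is the class of a tensor product of symbol algebras $(x_{2k-1},x_{2k})$ of degrees $n_k$, with $n_{k+1}$ dividing $n_k$. This tensor product is a skew Laurent polynomial ring, hence a domain. Its generic fibre is therefore a division algebra, and $\prod_kn_k$ divides $n$.

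On the other hand, $n_1\eta|_U=0$, and by the claim $\eta|_U$ specializes to a class of order $n$, such as a symbol in two independent variables. So $n_1=n$, and all other $n_k$ equal $1$. Thus $\eta|_U$ is the class of a single symbol algebra of degree $n$. By the claim again, every $D$ as above is Brauer equivalent, and hence isomorphic, to a symbol algebra of degree $n$. In particular, it is cyclic.

Suppose that $p^2$ divides $n$ for a prime $p$, and let $K={\bf C}((y_1))\cdots((y_4))$. Every element of $K^*$ is a monomial in the $y_k$ times an $n$-th power. The absolute Galois group of $K$ is $\wh{\bf Z}^4$, and its Brauer group is $(\bigwedge^2{\bf Z}^4)\otimes{\bf Q}/{\bf Z}$, with the same description of symbols as above. View a Brauer class as an alternating map ${\bf Z}^4\rightarrow({\bf Q}/{\bf Z})^4$. For a symbol algebra of degree $n$, the image of this map is generated by two elements. But for
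$$D=M_{n/p^2}\big((y_1,y_2)\otimes(y_3,y_4)\big),$$
with both symbols of degree $p$, the image is $({\bf Z}/p)^4$. This contradiction shows that $n$ is squarefree.

For the last assertion, note that $M$ is irreducible. If it is a finite union of locally closed tori, one of them is dense, and hence open.\hb

\section{Comments}

The set ${\cal E}$ depends on choices, but the number $c_{e,r}$ of its cells of dimension vector $e$ and rank $r$ does not. Let $A_d(q)$ be the counting polynomial of $M_d^{simp}(Q)$, and $I_{n,r}(q)$ that of $\Irr_n(F_r)$. They are computed in \cite{RCRP,MR} and in \cite{MR2}, respectively. By Katz's theorem \cite[Appendix]{HRV}, a counting polynomial agrees with the $E$-polynomial of the complex variety, which is additive. Theorem \ref{main} therefore gives
$$A_d(q)-\delta_{|d|,1}=\sum_{n|d}\sum_{r\geq1}c_{d/n,r}I_{n,r}(q),$$
where $|d|$ is the total dimension. Since $I_{1,r}(q)=(q-1)^r$, this determines the $c_{e,r}$ recursively. For every $d$ we have $c_{d,1}=|C_d^{prim}(Q)|$. For indivisible $d$, the number $c_{d,r}$ of $r$-dimensional tori is the $r$-th Taylor coefficient of $A_d$ at $1$.

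\example For the quiver with two loops, $A_1(q)=q^2$ gives $c_{1,1}=2$ and $c_{1,2}=1$. In dimension two, we have $A_2(q)=q^4(q-1)$ and $I_{2,2}(q)=(q-1)^2(q^3-q^2-1)$, so that
$$A_2(q)-I_{2,2}(q)=(q-1)+5(q-1)^2+5(q-1)^3+2(q-1)^4.$$
The decomposition thus consists of one copy of $\Irr_2(F_2)$ and thirteen tori. The one-dimensional torus is the string family of the cycle which uses each loop once.

Every $\Irr_n(F_r)$ occurs as a stratum. Indeed, it is itself the moduli space of simples for the quiver consisting of $r$ cycles of length two with a common vertex, with all entries of $d$ equal to $n$.

For the quiver with $m\geq2$ loops, Theorem \ref{notorus} excludes a stratification by tori in all dimensions $d$ which are not squarefree. For squarefree $d>1$, the question of \cite{MR} is not settled here. A positive answer in dimension $d$ would imply both the rationality of the field of invariants of $m$-tuples of $d\times d$ matrices and the cyclicity of all division algebras of degree $d$ over fields containing ${\bf C}$. Even for $d=5$, proofs of these two statements have appeared only recently \cite{Be,BV}.

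\end{document}
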